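\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathcal R}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\absn}[1]{\bigl\|\,|#1|\,\bigr\|}

\title[Weighted eigenfunctions of $\RR$-limits]{On the Essential Spectrum and Weighted Eigenfunctions of $\RR$-limits on Graphs of Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a bounded Schr\"odinger operator on a graph of bounded degree. Eliaz proved that, under uniform sub-exponential growth, $\sess(H)$ is the set of energies at which some $\RR$-limit of $H$ has a bounded eigenfunction. This is false already on a regular tree.

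We show that the theorem extends to all trees, planar graphs, graphs with an excluded minor and hyperbolic graphs, once boundedness is measured against a weight. The weight depends on $H$ but not on the energy, and it can be taken constant in Eliaz's setting.

We also determine exactly the graphs on which every $H$ admits such a weight. They are those on which, in every path metric of finite range, summation over balls has norm equal to the square root of the volume, on the exponential scale. The same condition is equivalent to a Wiener lemma for Schr\"odinger operators. It fails on the product of two $3$-regular trees, so it does not follow from property A.
\end{abstract}

\maketitle

\section{Overview}

\subsection{Motivation and background}
Throughout, $G$ is an infinite connected graph of bounded degree, which we identify with its vertex set. A Schr\"odinger operator on $\ell^2(G)$ is given by
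\[
(H\psi)(x)=\sum_{y\sim x}\bigl(\psi(y)-\psi(x)\bigr)+Q(x)\psi(x),
\]
with $Q$ real and bounded. Equivalently, $H$ is the adjacency operator $A$ plus a bounded real diagonal.

Breuer, Denisov and Eliaz \cite{BDE} introduced the set $\RR(H)$ of $\RR$-limits, the local limits of $H$ at infinity. Write $\sigma_\infty$ for the point spectrum in $\ell^\infty$. The main theorem of Eliaz's thesis (\cite[Theorem 4.3]{E}, see also \cite{BE}) says that
\begin{equation}\label{eq:eliaz}
\sess(H)=\bigcup_{H'\in\RR(H)}\sigma_\infty(H')=\bigcup_{H'\in\RR(H)}\sigma(H')
\end{equation}
when $G$ has uniform sub-exponential growth. It extends results of Last--Simon \cite{LS}, Simon \cite{Si} and Chandler-Wilde--Lindner \cite{CWL} for $\mathbb N$ and $\mathbb Z^n$.

The equality of the two outer sets in \eqref{eq:eliaz} is known in much greater generality. By \v Spakula--Willett \cite{SW} (see also \cite{HS}) it holds on all graphs with property A, and in particular on trees. The description by eigenfunctions is more delicate. On the $(q+1)$-regular tree with $q\ge2$, the constant function is an eigenfunction of $A$ whose eigenvalue lies outside the spectrum. The thesis points to the growth of generalized eigenfunctions on trees as a subject for further study \cite[Section 1.4]{E}.

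This paper provides a substitute for $\ell^\infty$ that restores the whole of \eqref{eq:eliaz}, and finds its exact range of validity.

\subsection{Definitions and notations}
We write $\dist$ for the graph metric, $B_r(x)$ for its balls, and $V(r)=\sup_x|B_r(x)|$. We fix a root $o\in G$. For a matrix $X$, we denote by $\|X\|$ its operator norm on $\ell^2$ and by $|X|$ the matrix with entries $|X(x,y)|$. Inequalities between matrices are entrywise.

A \emph{weight} is a function $w:G\to(0,\infty)$ with $\sup_{x\sim y}w(x)/w(y)<\infty$. We put $H^w=w^{-1}Hw$ and
\[
\sigma_\infty(H,w)=\{\lambda\in\mathbb C\mid H\psi=\lambda\psi\text{ for some }\psi\ne0\text{ with }|\psi|\le w\}.
\]
This is the point spectrum of $H^w$ in $\ell^\infty$.

\begin{definition}
A Schr\"odinger operator $H'$ with potential $Q'$ on a connected rooted graph $(G',o')$ belongs to $\RR(H)$ if there are vertices $x_n\to\infty$, radii $r_n\to\infty$ and rooted graph isomorphisms $f_n:B_{r_n}(o')\to B_{r_n}(x_n)$ such that $Q\circ f_n\to Q'$ pointwise. If in addition $(w\circ f_n)/w(x_n)\to w'$ pointwise, we write $(H',w')\in\RR(H,w)$. We set
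\[
\Sigma(H,w)=\bigcup_{(H',w')\in\RR(H,w)}\sigma_\infty(H',w').
\]
\end{definition}

As in \cite{BE}, all sequences $x_n\to\infty$ are allowed. By a diagonal argument, each of them has a subsequence that yields an element of $\RR(H,w)$. Each limit $w'$ is a weight on $G'$.

Let $m\ge1$, and assign to each pair with $1\le\dist(x,y)\le m$ a length $\ell(x,y)=\ell(y,x)$, taken from a fixed compact subinterval of $(0,\infty)$. Let $d(x,y)$ be the least total length of a chain of such pairs from $x$ to $y$. We call $d$ a \emph{path metric of finite range}. It is bi-Lipschitz equivalent to $\dist$.

Let $K^d_r$ be the matrix whose $(x,y)$ entry is $1$ if $d(x,y)\le r$ and $0$ otherwise. Let $V_d(r)$ be the largest cardinality of a $d$-ball of radius $r$. Define
\[
h(d)=\limsup_{r\to\infty}\frac{\log V_d(r)}r,\qquad
g(d)=\limsup_{r\to\infty}\frac{\log\|K^d_r\|}r.
\]
Since $\sqrt{V_d(r)}\le\|K_r^d\|\le V_d(r)$, we always have $h(d)/2\le g(d)\le h(d)$.

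\begin{definition}
The graph $G$ has the \emph{square root property} if $g(d)=h(d)/2$ for every path metric $d$ of finite range.
\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:main}
The following are equivalent for an infinite connected graph $G$ of bounded degree.
\begin{enumerate}
\item[(i)] $G$ has the square root property.
\item[(ii)] For every Schr\"odinger operator $H$ on $G$ there is a weight $w$ with $\sess(H)=\Sigma(H,w)$.
\item[(iii)] For every invertible Schr\"odinger operator $H$ on $G$, the matrix $|H^{-1}|$ is bounded on $\ell^2(G)$.
\end{enumerate}
If they hold, then $w$ can be chosen so that $\sigma_\infty(H',w')\subseteq\sigma(H')$ for each $(H',w')\in\RR(H,w)$, and
\begin{equation}\label{eq:main}
\sess(H)=\bigcup_{(H',w')\in\RR(H,w)}\sigma_\infty(H',w')=\bigcup_{H'\in\RR(H)}\sigma(H').
\end{equation}
If $G$ has uniform sub-exponential growth, then \textup{(i)} holds and one can take $w\equiv1$.
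\end{theorem}

The last sentence recovers \eqref{eq:eliaz}. The next theorem shows how much larger the new class is.

\begin{theorem}\label{thm:examples}
\textup{(a)} The square root property holds if $G$ is Gromov hyperbolic or excludes a finite graph as a minor. In particular \eqref{eq:main} holds on all trees and all planar graphs of bounded degree.

\textup{(b)} The property fails on Cayley graphs of amenable groups of exponential growth, and on the Cartesian product of two $3$-regular trees.
\end{theorem}

The graphs in (b) have property A. On them the spectra of the $\RR$-limits always give $\sess(H)$, but for some $H$ no weight gives the eigenfunction description.

For one invariant metric on a group, the equality $g=h/2$ is a form of the radial sub-exponential rapid decay property considered by Barr\'e--Pichot \cite{BP}. Sharp estimates of this kind for hyperbolic groups are due to Nica \cite{Ni}. Here all metrics of finite range are needed, including non-invariant ones. Condition (iii) belongs to the theory of the order spectrum, see Arendt \cite{Ar}. Under uniform sub-exponential growth it is close to the $p$-independence of the $\ell^p$ spectrum \cite{BHK}.

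Section \ref{sec:suff} proves (i)$\Rightarrow$(ii)$\Rightarrow$(iii) and \eqref{eq:main}. Section \ref{sec:nec} proves (iii)$\Rightarrow$(i). Section \ref{sec:ex} proves Theorem \ref{thm:examples} and discusses regular trees, where we show that the dependence of $w$ on $H$ cannot be removed.

\subsection{Preliminaries}
We use the Schur test for a matrix $X\ge0$ in two forms. If $X$ is symmetric and $Xw\le Cw$ for some $w>0$, then $\|X\|\le C$. In general, $\|X\|^2$ is at most the supremum of the row sums times the supremum of the column sums. Besides textbook facts, we quote three results.

\begin{enumerate}
\item[(P1)] (\cite{BDE}, \cite[Theorem 1.2]{E}.) For every $H'\in\RR(H)$ we have $\sigma(H')\subseteq\sess(H)$. The proof transplants finitely supported approximate eigenfunctions, and applies to any sequence $x_n\to\infty$.

\item[(P2)] (Bilu--Linial \cite[Theorem 3.1]{BL}.) The edges of a graph with degrees at most $k$, $k\ge2$, can be signed so that the signed adjacency matrix has norm at most $C\sqrt{k\log^3k}$, with $C$ absolute. This extends from finite to countable graphs by compactness.

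\item[(P3)] (van den Heuvel et al.\ \cite{HOQRS}.) Let $t\ge4$ and $r\ge1$. The vertices of a finite graph with no $K_t$ minor can be linearly ordered so that from each vertex $x$ at most $C_tr^{t-1}$ vertices are weakly $r$-reachable. Here $z$ is \emph{weakly $r$-reachable} from $x$ if $z$ is the least vertex of some path of length at most $r$ from $x$ to $z$.
\end{enumerate}

\section{Characterizing $\sess(H)$ using weighted eigenfunctions}\label{sec:suff}

\subsection{General observations}
The first two lemmas hold on every graph of bounded degree. The first one begins with the usual argument for Favard's condition, compare \cite{CWL}.

\begin{lemma}\label{lem:fred}
Assume $\Sigma(H,w)\subseteq\mathbb R$. Then $\sess(H)\subseteq\Sigma(H,w)$. If $\lambda\notin\sigma(H)\cup\Sigma(H,w)$, then $H^w-\lambda$ is invertible on $c_0(G)$ and $|(H-\lambda)^{-1}|w\le Cw$ for some $C$.
\end{lemma}

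\begin{proof}
Let $\lambda\notin\Sigma(H,w)$. We claim that for some $n$,
\begin{equation}\label{eq:apriori}
\|f\|_\infty\le n\|(H^w-\lambda)f\|_\infty+n\max_{B_n(o)}|f|\qquad\text{for all }f\in c_0(G).
\end{equation}
Otherwise there are $f_n$ of norm one with $\|(H^w-\lambda)f_n\|_\infty\to0$ and $\max_{B_n(o)}|f_n|\to0$. Choose $x_n$ with $|f_n(x_n)|=1$. Then $x_n\to\infty$. Along a subsequence we obtain $(H',w')\in\RR(H,w)$ and a local limit $f'$ of the $f_n$, with $|f'|\le1=|f'(o')|$ and $H'(w'f')=\lambda w'f'$. This contradicts the choice of $\lambda$.

Let $\Omega$ be the set of $z$ for which $H^w-z$ has closed range and finite-dimensional kernel on $c_0(G)$. It is open, and the index is locally constant on it. By \eqref{eq:apriori} it contains the complement of the bounded real set $\Sigma(H,w)$, so it is connected. Hence the index is zero on $\Omega$. By the analytic Fredholm theorem, $(H^w-z)^{-1}$ is meromorphic on $\Omega$, with principal parts of finite rank. Its matrix equals that of $w^{-1}(H-z)^{-1}w$ for large $|z|$. By analytic continuation the same holds at all $z\in\Omega\setminus\sigma(H)$ other than the poles.

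The norm of an operator on $c_0$ is the supremum of its absolute row sums. So if $\lambda\in\Omega$ is not a pole, then $|(H-z)^{-1}|w\le Cw$ for all non-real $z$ near $\lambda$. The Schur test gives $\|(H-z)^{-1}\|\le C$ for these $z$. Thus $\lambda\notin\sigma(H)$, and the weighted bound holds at $z=\lambda$ too.

If $\lambda$ is a pole, it follows that a punctured neighbourhood of $\lambda$ avoids $\sigma(H)$. Comparing Laurent coefficients entry by entry, we see that the principal part of $(H-z)^{-1}$ at $\lambda$ is non-zero and has finite rank. So $\lambda$ is in the discrete spectrum of $H$. Both assertions follow.
\end{proof}

The second lemma is a Shnol type theorem with no growth assumption. Its proof adapts the interpolation argument that Samei and Wiersma \cite{SaW} used for group algebras.

\begin{lemma}\label{lem:shnol}
If the spectrum of $H^w$ on $\ell^\infty(G)$ is real, then $\sigma_\infty(H,w)\subseteq\sigma(H)$.
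\end{lemma}

\begin{proof}
Let $L^p=\ell^p(G,w^2)$. The operator $H^w$ is bounded on each $L^p$ and is symmetric for the pairing $\langle f_1,f_2\rangle=\sum f_1f_2w^2$. On $L^2$ it is unitarily equivalent to $H$. By duality, its spectrum on $L^1$ lies in a compact interval $I\supseteq\sigma(H)$.

For each $\lambda\in\mathbb C\setminus\sigma(H)$ there is a polynomial $P$ with $P(\lambda)=1$, $|P|\le1$ on $I$, and $|P|\le1/4$ on $\sigma(H)$. If $\lambda\in I$, take a power of $1-(x-\lambda)^2/|I|^2$. Otherwise take a multiple of a Chebyshev polynomial of $I$.

Let $1<p<2$. By the Riesz--Thorin theorem applied to its powers, $P(H^w)$ has spectral radius less than $1$ on $L^p$. So $\lambda$ is not in the $L^p$ spectrum of $H^w$. As $\lambda$ was arbitrary, this spectrum is contained in $\sigma(H)$. Consequently the spectral radius of $P(H^w)$ on $L^p$ is in fact at most $1/4$, for every $p\in(1,2)$.

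Fix $\lambda$, $P$ and $x\in G$. The function $P(H^w)^n\delta_x$ has $L^p$ norm at most $C_p3^{-n}$. Its support has $w^2$-measure at most $e^{Cn}$, with $C$ independent of $p$. H\"older's inequality with $p$ close to $1$ shows that it tends to zero in $L^1$. If $f$ is bounded and $H^wf=\lambda f$, then
\[
w(x)^2f(x)=\langle f,P(H^w)^n\delta_x\rangle\longrightarrow0 .
\]
Hence $f=0$.
\end{proof}

\subsection{Construction of the weight}
The geometry enters through the following proposition. We first use it and then prove it.

\begin{prop}\label{prop:powers}
Assume $G$ has the square root property. Let $T$ be a real symmetric matrix with $\|T\|\le1$, such that for some $k\ge1$ we have $T(x,y)=0$ whenever $\dist(x,y)>k$. Then $\limsup_n\absn{T^n}^{1/n}\le1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for \textup{(iii)}$\Rightarrow$\textup{(i)}]
Let $P_j$ be the Chebyshev polynomials of $I=[-\|H\|,\|H\|]$. Thus $|P_j|\le1$ on $I$, and $|P_j(z)|\to\infty$ for $z\in\mathbb C\setminus I$. Suppose that a weight $w$ satisfies
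\begin{equation}\label{eq:adapted}
|P_j(H)^n|\,w\le C_j2^nw\qquad\text{for all }j,n\ge1 .
\end{equation}
These inequalities are local, so they pass to every $(H',w')\in\RR(H,w)$. By spectral mapping, each $z$ in the $\ell^\infty$ spectrum of $(H')^{w'}$ satisfies $|P_j(z)|\le2$ for all $j$, and so $z\in I$. Lemma \ref{lem:shnol} and (P1) give
\[
\sigma_\infty(H',w')\subseteq\sigma(H')\subseteq\sess(H).
\]
In particular $\Sigma(H,w)$ is real, and Lemma \ref{lem:fred} gives $\sess(H)\subseteq\Sigma(H,w)$. Thus \eqref{eq:adapted} implies \eqref{eq:main}.

Assume (i). By Proposition \ref{prop:powers}, the matrices $M_j=\sum_n2^{-n}|P_j(H)^n|$ are bounded. Choose $\varepsilon_j>0$ so that $M=\varepsilon_0A+\sum_{j\ge1}\varepsilon_jM_j$ has norm less than $1$, and put
\[
w=\sum_{k\ge0}M^k\delta_o .
\]
Then $w>0$, since $G$ is connected, and $Mw\le w$. The inequality $\varepsilon_0Aw\le w$ shows that $w$ is a weight, and $\varepsilon_jM_jw\le w$ gives \eqref{eq:adapted}. This proves (ii) and \eqref{eq:main}.

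If $G$ has uniform sub-exponential growth, then $h(d)=0$ for all $d$, so (i) holds. By Cauchy--Schwarz the row sums of $|P_j(H)^n|$ are at most $\sqrt{V(jn)}$. Hence $w\equiv1$ satisfies \eqref{eq:adapted}.

Finally, (ii) implies (iii) by Lemma \ref{lem:fred} with $\lambda=0$ and the Schur test.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:powers}]
We first estimate the contribution of the heaviest path. Fix $m\ge1$ and let
\[
W_n(x,y)=\max_{x=x_0,x_1,\dots,x_n=y}\ \prod_{i=1}^n|T^m(x_{i-1},x_i)| .
\]
For $1\le\dist(x,y)\le km$ define $\ell(x,y)$ by
\[
e^{-\ell(x,y)}=\tfrac12\max\bigl\{|T^m(x,y)|,\ V(km)^{-1/2}\bigr\},
\]
and let $d$ be the resulting path metric. The rows of $T^m$ have $\ell^2$ norm at most $1$, so $\sum_ye^{-2\ell(x,y)}\le1/2$. As $\ell$ is bounded, there is $p<2$ with $\sum_ye^{-p\ell(x,y)}\le3/4$ for all $x$. Summing over chains gives $\sum_ye^{-pd(x,y)}\le4$. Hence $h(d)<2$, and the square root property gives $g(d)<1$. The matrix $e^{-d}\le\sum_{r\ge0}e^{-r}K^d_{r+1}$ is therefore bounded. Since $W_n\le2^ne^{-d}$, we get
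\begin{equation}\label{eq:W}
\|W_n\|\le C_m2^n .
\end{equation}

We now pass from the heaviest path to the sum over paths. For $0\le s\le1$ let $T_{n,s}$ have entries $|T^n(x,y)|^s$, with $0^0=0$. Then $T_{n+n',s}\le T_{n,s}T_{n',s}$, so
\[
\Phi(s)=\lim_{n\to\infty}\tfrac1n\log^+\|T_{n,s}\|
\]
exists and is finite. It is non-increasing in $s$, because $|T^n(x,y)|\le1$.

Let $s<1$ and $s'=1/(2-s)$, so that $s'(1-s)=1-s'$. Expanding $(T^m)^n$ over paths gives
\[
|T^{mn}(x,y)|\le W_n(x,y)^{1-s}\,(T_{m,s})^n(x,y).
\]
Raise this to the power $s'$ and apply H\"older's inequality to the associated bilinear forms. We obtain
\[
\|T_{mn,s'}\|\le\|W_n\|^{1-s'}\,\|T_{m,s}\|^{ns'} .
\]
By \eqref{eq:W}, $m\Phi(s')\le\log2+s'\log^+\|T_{m,s}\|$. Letting $m\to\infty$ gives $\Phi(s')\le s'\Phi(s)$.

Starting from $s=0$, the map $s\mapsto s'$ produces $\frac12,\frac23,\frac34,\dots$. Therefore
\[
\Phi(1)\le\Phi\Bigl(\frac j{j+1}\Bigr)\le\frac{\Phi(0)}{j+1}
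\]
for all $j$, and $\Phi(1)=0$.
\end{proof}

\section{Necessity of the square root property}\label{sec:nec}

The proof of (iii)$\Rightarrow$(i) has two parts. First we show that scalar potentials can simulate arbitrary signed hopping on certain graphs drawn inside $G$, so that (iii) restricts such hopping. Then we build such graphs at random from a metric with $g>h/2$, and reach a contradiction.

\subsection{Networks}

\begin{definition}
Let $S\ge3$. A \emph{network of size $S$} consists of a simple graph $\Gamma$, a non-empty connected set $Y_c\subseteq G$ with $|Y_c|\le S$ for each vertex $c$ of $\Gamma$, and a vertex $z_e\in G$ for each edge $e$ of $\Gamma$. The sets $Y_c$ and $\{z_e\}$ must be pairwise disjoint. The only edges of $G$ between two of these sets must be, for each $e=cc'$, exactly one edge from $z_e$ to $Y_c$ and exactly one from $z_e$ to $Y_{c'}$.

A \emph{signed network of size $S$} carries in addition two matrices on $\ell^2(\Gamma)$. One is a diagonal matrix $D$ with entries $\pm1$. The other is a real symmetric matrix $T$ supported on the edges of $\Gamma$, with $\|T\|\le1$ and $|T(e)|\ge1/S$ for every edge $e$.
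\end{definition}

\begin{prop}\label{prop:network}
Assume \textup{(iii)}. There is $C_0=C_0(G)$, and for each $S$ a constant $C_S$, such that every signed network of size $S$ satisfies
\[
\absn{(DT)^n}\le C_S(C_0\log S)^n\qquad\text{for all }n\ge1 .
\]
\end{prop}

We need a version of the two constants theorem.

\begin{lemma}\label{lem:two}
Let $u_n$ be continuous and subharmonic near the closed unit disc, with $0\le u_n\le a$ on the disc. Assume $u_n(x)\to0$ for almost every $x\in(-1,1)$. Then, with an absolute constant $C_*$,
\[
\limsup_{n\to\infty}\ \max_{|z|\le r}u_n(z)\le C_*ar\qquad(0<r\le1/4).
\]
In particular $u_n(0)\to0$.
\end{lemma}

\begin{proof}
Let $|\zeta|\le1/2$ and $\zeta\notin\mathbb R$. In the half disc containing $\zeta$, the harmonic measure at $\zeta$ is absolutely continuous and gives the semicircle mass at most $C|\operatorname{Im}\zeta|$. Dominated convergence gives $\limsup_nu_n(\zeta)\le Ca|\operatorname{Im}\zeta|$. For $|z|\le r$, the sub-mean value property bounds $u_n(z)$ by $(\pi r^2)^{-1}\int_{|\zeta|\le2r}u_n$. The reverse Fatou lemma completes the proof.
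\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:network}]
\emph{Step 1: simulation.} Fix a signed network and a real $t$ with $0<|t|<1$. Write $\ell^2(G)=\mathcal H_0\oplus\mathcal H_1$ with $\mathcal H_0=\ell^2(\bigcup_cY_c)$, and let $A_{ij}$ be the blocks of $A$.

Let $\Delta_0$ be the direct sum of the Laplacians of the induced subgraphs $Y_c$. Let $U:\ell^2(\Gamma)\to\mathcal H_0$ be the isometry $\delta_c\mapsto|Y_c|^{-1/2}1_{Y_c}$, and let $\Pi=UU^*$. Then $\Delta_0\Pi=0$. Since $|Y_c|\le S$, the operator $\Delta_0$ is boundedly invertible on the range of $1-\Pi$.

For $e=cc'$ put $\tau_e=t\,T(e)\sqrt{|Y_c||Y_{c'}|}$. Let $\omega$ be the function equal to $D(c)+|Y_c|^{-1}\sum_{e\ni c}\tau_e$ on $Y_c$. Let $\Theta_\eta$ be the diagonal operator on $\mathcal H_1$ equal to $\eta\tau_e$ at $z_e$ and to $\eta^2$ elsewhere. For real $\eta\ne0$,
\[
H_\eta=\begin{pmatrix}\Delta_0+\eta\omega&A_{01}\\A_{10}&A_{11}+\Theta_\eta^{-1}\end{pmatrix}
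\]
is a Schr\"odinger operator on $G$ with bounded potential. For small $\eta\ne0$ its lower right block is invertible, and the Schur complement is
\[
Z(\eta)=\Delta_0+\eta\omega-A_{01}(1+\Theta_\eta A_{11})^{-1}\Theta_\eta A_{10}=\Delta_0+\eta Z_1(\eta).
\]
Here $Z_1$ is analytic in a complex neighbourhood of $0$. The choice of $\tau_e$ and $\omega$ gives $U^*Z_1(0)U=D-tT$. The function
\[
Z_2(\eta):=Z(\eta)\bigl(\eta^{-1}\Pi+1-\Pi\bigr)=Z_1(\eta)\Pi+Z(\eta)(1-\Pi)
\]
is analytic near $0$ as well. The operator $Z_2(0)$ is block triangular with respect to $\Pi$, with invertible diagonal blocks. Hence $X(\eta)=U^*Z_2(\eta)^{-1}U$ is analytic near $0$, with $X(0)=(D-tT)^{-1}$.

For small real $\eta\ne0$ it follows that $H_\eta$ is invertible and $X(\eta)=\eta\,U^*H_\eta^{-1}U$. Since $U\ge0$, condition (iii) shows that $|X(\eta)|$ is bounded for these $\eta$.

\emph{Step 2: the growth rate.} For a matrix $X$ on $\Gamma$, let $[X]_n$ be the norm of the matrix obtained from $|X|$ by deleting the entries at $\Gamma$-distance greater than $n$. Put $a=\log(V(1)S)\ge1$. Balls of radius $n$ in $\Gamma$ have at most $e^{an}$ vertices. So $[\,\cdot\,]_n$ is a seminorm with $[X]_n\le e^{an}\|X\|$. For a bounded analytic family $X(z)$, the functions $\frac1n\log^+[X(z)]_n$ are therefore continuous and subharmonic, and they are at most $2a$ for large $n$.

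Apply Lemma \ref{lem:two} to the family $X(\eta)$ on a small disc. It gives
\[
\tfrac1n\log^+[(D-tT)^{-1}]_n\to0\qquad\text{for every real }t\text{ with }0<|t|<1 .
\]
Now apply the lemma again, to the family $(D-\frac z2T)^{-1}$, with $r=1/(4a)$. We get $[(D-tT)^{-1}]_n\le e^{C_*n}$ on the complex circle $|t|=1/(8a)$, for large $n$. The coefficient of $t^n$ in $(D-tT)^{-1}$ is $(DT)^nD$, and $[(DT)^nD]_n=\absn{(DT)^n}$. Cauchy's estimate yields
\begin{equation}\label{eq:rate}
\limsup_n\absn{(DT)^n}^{1/n}\le\Lambda/2,\qquad\Lambda:=16\,e^{C_*}a .
\end{equation}

\emph{Step 3: uniformity.} It remains to show that $\Lambda^{-n}\absn{(DT)^n}$ is bounded over all $n$ and all signed networks of size $S$. Suppose not. Since $\absn{(DT)^n}\le e^{an}$, there are then arbitrarily large $n$ for which some such network has $\absn{(DT)^n}>2\Lambda^n$.

Let $F\subseteq G$ be finite. After deleting at most $2|F|$ vertices of $\Gamma$, the network avoids $F$. The deletion changes $(DT)^n$ by a matrix of rank at most $4n|F|$ and norm at most $2$. Its Hilbert--Schmidt norm, and hence the change in $\absn{(DT)^n}$, is at most $4\sqrt{n|F|}$. Passing next to a large finite part of $\Gamma$, we obtain, for arbitrarily large $n$, a finite signed network avoiding $F$ with $\absn{(DT)^n}>\Lambda^n$.

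Choose such networks successively, with $n\to\infty$, each avoiding the earlier ones and their neighbours. Their union is a signed network of size $S$ that violates \eqref{eq:rate}.
\end{proof}

\subsection{Random networks}\label{sec:random}
Assume (iii), and suppose that $g:=g(d)>h(d)/2$ for some path metric $d$ of range $m$. After rescaling, all lengths $\ell(x,y)$ are at most $1$. Then $d\le\dist\le\nu d$ for some $\nu$. Choose $\delta\in(0,g)$ with $h(d)<2(g-\delta)$, and put
\begin{gather*}
\kappa=\frac{\delta^2}{512\,g},\qquad\theta=g+2\kappa\le2g,\qquad b=\frac{14\theta+4\theta m+2}{\kappa},\\
\rho=\lceil\nu(b+1)\rceil,\qquad\mu=\kappa b+2\theta(\rho+1).
\end{gather*}
In the rest of this section, $C$ denotes constants that depend only on $G$, $d$ and $\delta$. In particular they do not depend on the scale $L$ introduced below.

The matrix $M=e^{-(g+\kappa)d}$ is bounded. Let $u=M\sum_{k\ge0}(2\|M\|)^{-k}M^k\delta_o$. Then $u>0$, $Mu\le Cu$, and $\phi=\log u$ is $(g+\kappa)$-Lipschitz for $d$. Define
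\[
F(x,y)=\theta d(x,y)+\phi(x)-\phi(y),\qquad F_0(x,y)=\min\{F(x,y),\,2(g-\delta)d(x,y)\}.
\]
The function $F$ satisfies the triangle inequality, and
\begin{equation}\label{eq:F}
\kappa d\le F\le2\theta d,\qquad\sum_ye^{-F(x,y)}\le C,\qquad\bigl|\{y\mid F_0(x,y)\le j\}\bigr|\le Ce^j .
\end{equation}

Fix a large integer $L$. The cells below are a variant of the exponential shift clustering of Miller, Peng and Xu \cite{MPX}. We make the following random choices, all independently.
\begin{itemize}
\item Each $c\in G$ gets a radius $R_c$. It equals $j$ with probability $e^{-j}$ for $1\le j\le\lceil2\theta L\rceil$, and equals $-\infty$ otherwise.
\item Each vertex is \emph{marked} with probability $1/2$.
\item Each unordered pair of distinct vertices is \emph{open} with probability $1/2$.
\end{itemize}
Put $r_c(x)=R_c-F(x,c)$ and
\[
W_c=\{x\mid r_c(x)\ge0\text{ and }r_c(x)>r_{c'}(x)+6\theta\text{ for all }c'\ne c\}.
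\]
If $c\in W_c$, the \emph{cell} $X_c$ is the connected component of $c$ in $W_c$. It lies in $B_{CL}(c)$. Each finite $r_c$ changes by at most $2\theta$ along an edge, so distinct cells are at graph distance at least $4$.

Call $v$ a \emph{junction} for $\{c,c'\}$ if the following three conditions hold: $v$ is the only marked vertex of $B_{2\rho+1}(v)$; the ball $B_\rho(v)$ meets both $X_c$ and $X_{c'}$; and $B_{\rho+1}(v)$ meets no third cell.

Let $\Gamma$ have vertex set $\{c\mid c\in W_c\}$. Its edges are the open pairs that have a junction. For an edge $e=cc'$, let $j(e)$ be the minimum of $\lceil\max\{F_0(c,v),F_0(c',v)\}\rceil$ over its junctions $v$, and let $v_e$ be a minimizer. Then $0\le j(e)\le CL$. Distinct edges have distinct junctions. So by \eqref{eq:F}, each vertex of $\Gamma$ lies on at most $Ce^j$ edges with $j(e)=j$.

For $c,c'\in G$ define
\[
\PP^L_n(c,c')=\max\ \exp\Bigl(-\frac12\sum_{e\in\pi}j(e)\Bigr),
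\]
where $\pi$ runs over the induced paths of length $n$ from $c$ to $c'$ in $\Gamma$, and $\max\emptyset=0$. Each entry depends on finitely many of the random choices.

\begin{lemma}\label{lem:upper}
There are constants $C_L$ such that $\|\EE\,\PP^L_n\|\le C_L(CL^4)^n$ for all $n\ge1$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $q=\lceil10\theta/\kappa\rceil$, let $L_0$ be a sufficiently large integer, and put $L_*=q^{2q^2}L_0$. Let $N$ be a positive multiple of $L_*$, and let $N\le d(x,y)<N+L_*$. Then there are $L\in\{q^kL_0\mid1\le k<2q^2\}$ and $c,c'\in G$ with $d(x,c),d(y,c')\le3L_*$ such that
\[
\EE\,\PP^L_{N/L-1}(c,c')\ge e^{-(g-4\kappa)N}.
\]
\end{lemma}

The two lemmas are proved in the next subsection.

\begin{proof}[Proof of \textup{(iii)}$\Rightarrow$\textup{(i)} in Theorem \ref{thm:main}]
Fix $L_0$ so large that Lemma \ref{lem:lower} applies, and that the factor $CL^4$ in Lemma \ref{lem:upper} is at most $e^{\kappa L}$ for all $L\ge L_0$. By Lemma \ref{lem:lower}, the indicator matrix of $\{N\le d<N+L_*\}$ is at most
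\[
e^{(g-4\kappa)N}\sum_LK^d_{3L_*}\,\bigl(\EE\,\PP^L_{N/L-1}\bigr)\,K^d_{3L_*},
\]
where $L$ runs over a fixed finite set. By Lemma \ref{lem:upper}, its norm is $O(e^{(g-3\kappa)N})$ as $N\to\infty$. Summing over $N$ gives $\|K^d_r\|=O(e^{(g-3\kappa)r})$. This contradicts the definition of $g$.
\end{proof}

\subsection{Proof of Lemmas \ref{lem:upper} and \ref{lem:lower}}

\begin{proof}[Proof of Lemma \ref{lem:upper}]
It suffices to prove the bound for each outcome of the random choices. We first turn $\Gamma$ into a network.

For an edge $e=cc'$, take a shortest path from $X_c$ to $X_{c'}$ in the subgraph induced by $X_c\cup X_{c'}\cup B_\rho(v_e)$. Its interior $y_1,\dots,y_k$ is an induced path in $B_\rho(v_e)$, with $k\ge3$. Only $y_1$ is adjacent to $X_c$, only $y_k$ is adjacent to $X_{c'}$, and no $y_i$ lies in or next to a third cell. The balls $B_\rho(v_e)$ of different edges are at distance at least $2$. Put $z_e=y_2$, add $y_1$ to $X_c$, and add $y_3,\dots,y_k$ to $X_{c'}$. The enlarged cells $Y_c$ and the vertices $z_e$ form a network of size $e^{CL}$.

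For each $j$, apply (P2) to the edges with $j(e)=j$. This gives a signed adjacency matrix $S_j$ with $\|S_j\|\le Ce^{j/2}(j+1)^{3/2}$. For a suitable $C$, the matrix
\[
T=(CL^3)^{-1}\sum_je^{-j/2}S_j
\]
has norm at most $1$. With any choice of $D$ we obtain a signed network of size $e^{CL}$.

Choose the entries of $D$ independently and uniformly. Let $c_0,\dots,c_n$ be an induced path in $\Gamma$. Expand $(DT)^n(c_0,c_n)$ over walks, multiply by $D(c_0)\cdots D(c_{n-1})$, and average over $D$. A walk survives only if its first $n$ vertices are $c_0,\dots,c_{n-1}$ in some order. It starts at $c_0$ and the path is induced, so it is the path itself. Therefore
\[
\PP^L_n\le(CL^3)^n\,\EE_D|(DT)^n|.
\]
Proposition \ref{prop:network} with $\log S=CL$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Take a chain realizing $d(x,y)$, and place each of its vertices $z$ at the time $d(x,z)$. Consecutive times differ by at most $1$. Let $\gamma(t)$ be the last vertex placed at or before time $t$. Let $\varphi$ be the piecewise linear interpolation of $\phi$ along the chain, so that $|\varphi'|\le\theta-\kappa$. With $\tilde F(s,t)=\theta|s-t|+\varphi(s)-\varphi(t)$ we have
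\begin{equation}\label{eq:round}
\bigl|d(\gamma(s),\gamma(t))-|s-t|\bigr|\le1,\qquad\bigl|F(\gamma(s),\gamma(t))-\tilde F(s,t)\bigr|\le4\theta .
\end{equation}

\emph{Step 1: a scale at which $\varphi$ is nearly affine.} We use the standard orthogonality argument of quantitative differentiation. For $0\le k\le2q^2$, let $\psi_k$ be obtained by averaging $\varphi'$ over the consecutive intervals of length $q^kL_0$ in $[0,N]$. The differences $\psi_{k-1}-\psi_k$ are orthogonal in $L^2(dt/N)$, and their squared norms sum to at most $\theta^2$. So for some odd $k<2q^2$,
\[
\int_0^N|\psi_{k\pm1}-\psi_k|\le\theta N/q .
\]
Put $L=q^kL_0$, $n=N/L$ and $I_i=[(i-1)L,iL]$ for $1\le i\le n$. Write $\theta\beta_i$ for the value of $\psi_k$ on $I_i$, so that $|\beta_i|\le1-\kappa/\theta$. Let $\varepsilon_i$ be the largest deviation on $I_i$ of $\varphi$ from its chord over $I_i$. Then
\[
\varepsilon_i\le\int_{I_i}|\psi_{k-1}-\psi_k|+\frac{2\theta L}q,\qquad
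\theta L\sum_{i<n}|\beta_i-\beta_{i+1}|\le2\int_0^N|\psi_k-\psi_{k+1}|+\frac{2\theta N}q .
\]
Hence
\begin{equation}\label{eq:affine}
2\sum_i\varepsilon_i+\theta L\sum_{i<n}|\beta_i-\beta_{i+1}|\le\frac{10\,\theta N}q\le\kappa N .
\end{equation}

\emph{Step 2: a favourable event.} Put
\[
v_i=\gamma(iL),\qquad t_i=(i-1)L+\tfrac12(1+\beta_i)L,\qquad c_i=\gamma(t_i).
\]
The time $t_i$ is at distance at least $\kappa L/(2\theta)$ from both ends of $I_i$. It is chosen so that $\tilde F((i-1)L,t_i)=\tilde F(iL,t_i)$. Let $R_i=\lceil\tilde F(iL,t_i)\rceil$, which lies between $1$ and $\lceil2\theta L\rceil$. For large $L_0$, the $c_i$ are distinct and the balls $B_{2\rho+1}(v_i)$ are disjoint. Adjacent vertices of $\Gamma$ are within distance $CL$ in $G$. So there is $C_1$, independent of $L$, such that $c_i$ and $c_l$ are never adjacent when $|i-l|>C_1$.

Let $\mathcal E$ be the intersection of the following four independent events.
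\begin{enumerate}
\item[(a)] $R_{c_i}=R_i$ for $1\le i\le n$.
\item[(b)] $r_c(v_i)\le-\mu$ for all $c\notin\{c_1,\dots,c_n\}$ and all $0\le i\le n$.
\item[(c)] Each $v_i$ is the only marked vertex of $B_{2\rho+1}(v_i)$.
\item[(d)] The pair $\{c_i,c_l\}$ is open if $|i-l|=1$, and is not open if $2\le|i-l|\le C_1$.
\end{enumerate}
The events (c) and (d) have probability at least $C^{-n}$. A given $c$ violates (b) with probability
\[
p_c\le\min\Bigl\{\frac1{e-1},\ 2\sum_{i=0}^ne^{\mu-F(v_i,c)}\Bigr\}.
\]
By \eqref{eq:F}, the probability of (b) is $\prod_c(1-p_c)\ge\exp(-2\sum_cp_c)\ge C^{-n}$. Thus
\begin{equation}\label{eq:prob}
\mathbb P(\mathcal E)\ge C^{-n}\exp\Bigl(-\sum_iR_i\Bigr).
\end{equation}

\emph{Step 3: on $\mathcal E$, the vertices $c_1,\dots,c_n$ form an induced path.} Let
\[
s_i(t)=\tilde F(iL,t_i)-\tilde F(t,t_i).
\]
This function vanishes at both ends of $I_i$. Its slope is at least $\kappa$ before $t_i$ and at most $-\kappa$ after $t_i$. By (a) and \eqref{eq:round},
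\begin{equation}\label{eq:score}
s_i(t)-4\theta\le r_{c_i}(\gamma(t))\le s_i(t)+4\theta+1 .
\end{equation}
For $t\in I_i$, the value $s_i(t)$ equals $\tilde F((i-1)L,t)$ if $t\le t_i$, and $\tilde F(iL,t)$ if $t\ge t_i$. The triangle inequality gives $r_c(z)\le r_c(v)+F(v,z)$. Take $z=\gamma(t)$, and $v=v_{i-1}$ or $v=v_i$ respectively. Then (b) gives
\[
r_c(\gamma(t))\le s_i(t)+4\theta-\mu\qquad(t\in I_i,\ c\notin\{c_1,\dots,c_n\}).
\]

Now let $t\in I_i$ be at distance at least $b$ from both ends. Then $s_i(t)\ge\kappa b$, while $s_l(t)\le0$ for $l\ne i$. So at $\gamma(t)$ we have $r_{c_i}\ge\kappa b-4\theta$, and $r_{c_i}$ exceeds every other $r_c$ by at least $\kappa b-8\theta-1$. By the choice of $b$, this gives $B_m(\gamma(t))\subseteq W_{c_i}$. The union of these balls over $t$ is connected, and for large $L_0$ it contains $c_i$. Hence it lies in $X_{c_i}$. In particular, $B_\rho(v_i)$ meets $X_{c_i}$ and $X_{c_{i+1}}$ for $1\le i<n$.

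For $c\ne c_i,c_{i+1}$ we have $r_c(v_i)\le-\mu$. This is (b), unless $c=c_l$ for some $l$. In that case it follows, for large $L_0$, from \eqref{eq:score} and $s_l(iL)\le-\kappa L$. Thus $r_c<0$ on $B_{\rho+1}(v_i)$, and this ball meets no third cell. By (c), $v_i$ is a junction for $\{c_i,c_{i+1}\}$. By (d), $c_1,\dots,c_n$ is an induced path in $\Gamma$.

\emph{Step 4: the total cost.} Define the $2\theta$-Lipschitz function
\[
\alpha(\beta)=\min\bigl\{\tfrac\theta2(1+|\beta|)^2,\ 2(g-\delta)\bigr\},\qquad|\beta|\le1 .
\]
Comparing $\varphi$ with its chord over $I_i$, we find
\begin{gather*}
R_i\le\tfrac\theta2(1-\beta_i^2)L+\varepsilon_i+1,\\
\max\{F_0(c_i,v_{i-1}),F_0(c_i,v_i)\}\le\alpha(\beta_i)L+\varepsilon_i+C .
\end{gather*}
On $\mathcal E$ we therefore have
\[
j(c_ic_{i+1})\le\alpha(\beta_i)L+2\theta L|\beta_i-\beta_{i+1}|+\varepsilon_i+\varepsilon_{i+1}+C .
\]
Together with \eqref{eq:affine} and \eqref{eq:prob}, this gives
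\begin{equation}\label{eq:cost}
-\log\EE\,\PP^L_{n-1}(c_1,c_n)\le L\sum_{i=1}^n\Bigl(\frac\theta2(1-\beta_i^2)+\frac{\alpha(\beta_i)}2\Bigr)+\kappa N+Cn .
\end{equation}
With $\xi=1-|\beta|$,
\[
\frac\theta2(1-\beta^2)+\frac{\alpha(\beta)}2\le\min\Bigl\{\theta-\frac{\theta\xi^2}4,\ \theta\xi+g-\delta\Bigr\}.
\]
If $\xi\ge\delta/(4g)$, the first entry is at most $\theta-8\kappa=g-6\kappa$. Otherwise the second is at most $g-\delta/2\le g-6\kappa$. Finally, $Cn\le CN/L_0\le\kappa N$ for large $L_0$. So the right side of \eqref{eq:cost} is at most $(g-4\kappa)N$. The lemma follows with $c=c_1$ and $c'=c_n$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Hyperbolic graphs and graphs with an excluded minor}
We factor $K_r^d$ through a small set of intermediate points, as in the classical proofs of rapid decay for free and hyperbolic groups.

\begin{proof}[Proof of Theorem \ref{thm:examples}\textup{(a)}]
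Fix $d$. We claim that there is $C$ with the following property. For every $r\ge2$ and every finite $Y\subseteq G$ there are sets $S(x)$, $x\in Y$, with $|S(x)|\le r^C$, such that any $x,y\in Y$ with $d(x,y)\le r$ admit $z\in S(x)\cap S(y)$ with
\[
d(x,z)+d(z,y)\le r+C .
\]

Given such $x$ and $y$, take a chain realizing $d(x,y)$ and join its consecutive vertices by graph geodesics. The resulting walk has length at most $C'r$. It is a quasi-geodesic whose constants depend only on $d$. Any vertex $z$ within a bounded distance of it satisfies the displayed inequality.

Suppose $G$ excludes a minor. Apply (P3) to the finite subgraph induced by the $C'r$-neighbourhood of $Y$. Let $S(x)$ be the set of vertices weakly $\lceil C'r\rceil$-reachable from $x$. The least vertex of the walk lies in $S(x)\cap S(y)$.

Suppose $G$ is hyperbolic. Fix a geodesic $[x,o]$ for each $x$. Since triangles are thin, a geodesic from $x$ to $y$ contains a vertex $z$ within a fixed distance $C''$ of both $[x,o]$ and $[y,o]$. By the Morse lemma, $z$ is within a bounded distance of the walk. So we can take for $S(x)$ the set of vertices of $B_{C'r}(x)$ within distance $C''$ of $[x,o]$. It has $O(r)$ elements. This proves the claim.

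Let $N_i(x,z)=1$ if $x\in Y$, $z\in S(x)$ and $d(x,z)\le i$, and let $N_i(x,z)=0$ otherwise. By the Schur test, $\|N_i\|^2\le r^CV_d(i)$. The claim gives
\[
1_YK^d_r1_Y\le\sum_{i+j\le r+C+2}N_iN_j^* ,
\]
where $i,j$ are non-negative integers. As $Y$ is arbitrary, $g(d)\le h(d)/2$.
\end{proof}

\subsection{Graphs on which no weight suffices}

\begin{proof}[Proof of Theorem \ref{thm:examples}\textup{(b)}]
On an amenable group, convolution by a non-negative finitely supported function has norm equal to its sum. So the word metric has $g=h$. This differs from $h/2$ when the growth is exponential.

Now fix an end of the $3$-regular tree, so that each vertex has one parent and two children. In the product of two such trees, call a step \emph{short} if it moves one coordinate to its parent and the other to a child. These are the edges of Diestel--Leader graphs. Give short steps length $1$, and give all other pairs at distance at most $2$ a large length $b$.

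Consider at most $r$ short steps from a given vertex. The height of the first coordinate, relative to its starting value, ranges over an interval $[-i,j]$ with $i+j\le r$. Given $i$, $j$ and the final height, there are at most $2^{i+j}$ possible endpoints. So at most $(r+1)^32^r$ vertices can be reached. With $Z=\sum_{r\ge0}(r+1)^3(2/e)^r$, we get
\[
\sum_ye^{-d(x,y)}\le\sum_{k\ge0}Z^{k+1}\bigl(V(2)e^{-b}\bigr)^k<\infty
\]
for large $b$. Thus $h(d)\le1$.

Let $\mathcal D$ be the set of the $2^r$ descendants in generation $r$ of a tree vertex $v$. Every point of $\{v\}\times\mathcal D$ is joined to every point of $\mathcal D\times\{v\}$ by $r$ short steps. Hence $\|K^d_r\|\ge2^r$, and $g(d)\ge\log2>h(d)/2$.
\end{proof}

\subsection{Regular trees}
Let $G$ be the $(q+1)$-regular tree, $q\ge2$, and write $|x|=\dist(x,o)$. For the spherically symmetric operators studied in \cite[Chapter 3]{E}, the weight is explicit.

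\begin{prop}
\textup{(a)} If $Q(x)$ depends only on $|x|$, then \eqref{eq:main} holds with $w(x)=q^{-|x|/2}$.

\textup{(b)} No single weight satisfies $\sess(H)=\Sigma(H,w)$ for all Schr\"odinger operators $H$ on $G$.
\end{prop}

\begin{proof}
(a) Let $T$ be a polynomial of degree $n$ in $H$, with $\|T\|\le1$. Let the geodesics from $o$ to $x$ and to $y$ part at $z$, and put $i=|x|-|z|$ and $j=|y|-|z|$. The matrix $T$ is invariant under the automorphisms fixing $o$. So it takes the value $T(x,y)$ on a block with at least $q^{i-1}$ rows and $q^{j-1}$ columns. Hence $|T(x,y)|\le q^{1-(i+j)/2}$.

Given $x$, $i$ and $j$, there are at most $2q^j$ vertices $y$, and for them $w(y)/w(x)=q^{(i-j)/2}$. Therefore $|T|w\le2q(n+1)^2w$. This implies \eqref{eq:adapted}, and so \eqref{eq:main}.

(b) Suppose $w$ is such a weight. By Lemma \ref{lem:fred}, the spectral radius of $A^w$ on $c_0$ is at most $2\sqrt q<q+1$. The rows of $A^n$ sum to $(q+1)^n$. So there is $c>0$ such that, for large $n$, every $x$ admits $y\in B_n(x)$ with $w(y)\le e^{-2cn}w(x)$.

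Choose such pairs $x_n,y_n$ so that the geodesics $[y_n,x_n]$ are at mutual distance at least $2$. Let $H=A$ plus the diagonal that is $0$ on these geodesics and $-M$ elsewhere. Put $\lambda=2\cosh c$. As $M\to\infty$ we have $\limsup\,\max\sigma(H)\le2$, so we may fix $M$ with $\max\sigma(H)<\lambda$.

Expand the resolvent in powers of the non-negative matrix $H+M$, and keep only the walks inside $[y_n,x_n]$. Their sum is the corner entry of the resolvent of a path with at most $n+1$ vertices. Hence
\[
(\lambda-H)^{-1}(y_n,x_n)\,\frac{w(x_n)}{w(y_n)}\ge\frac{\sinh c}{\sinh((n+2)c)}\,e^{2cn}\longrightarrow\infty .
\]
This contradicts the bound $|(H-\lambda)^{-1}|w\le Cw$ of Lemma \ref{lem:fred}.
\end{proof}

\section{Summary and further directions}
With a weight adapted to the operator, the description of $\sess(H)$ by eigenfunctions of $\RR$-limits holds for all potentials exactly on the graphs with the square root property.

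Our proof that (ii) forces this property uses that $\Sigma(H,w)$ contains no non-real points. We do not know whether the weaker identity $\sess(H)=\Sigma(H,w)\cap\mathbb R$ can be achieved on a larger class of graphs. It would also be useful to find explicit weights for further families of operators, such as periodic operators on hyperbolic tilings.

\end{document}
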